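# Exact phase transitions of light on complex quantum networks with hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory places the Mott–superfluid transition of the Jaynes-Cummings-Hubbard model on a network at $\kappa\Lambda R_n=1$, where $\kappa$ is the hopping coefficient, $\Lambda$ the maximal adjacency eigenvalue and $R_n$ the susceptibility of one cavity. We solve the model in the large-network limit without this approximation and obtain a different phase diagram. For every sequence of networks with $\langle k^2\rangle\ll\Lambda^2$ we derive the exact free energy and condensate density at all fillings and temperatures. At zero temperature the Mott insulator survives far beyond the mean-field line and then empties through a staircase of first-order transitions. At fixed chemical potential $\mu$, on star-like networks, we prove that the hubs undergo a continuous superradiant transition exactly at $(\kappa\Lambda)^2R_n=\omega-\mu$, where $\omega$ is the cavity frequency, and we compute its order parameter. Both results hold on sparse random graphs, small-world networks, Apollonian networks and scale-free networks with exponent $\gamma>5/2$. The first holds for every $\gamma>2$.

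## I. Introduction

Arrays of optical cavities, each containing a two-level atom, are described by the Jaynes-Cummings-Hubbard (JCH) model. On regular lattices the model has Mott lobes and a superfluid phase [1–3]. Optical fibres allow the cavities to be connected in more general ways, which raises the question of how topology changes the phase diagram.

Halu, Garnerone, Vezzani and Bianconi [4] addressed this question in mean-field theory at zero temperature. They found the critical line $\kappa\Lambda R_n=1$ and concluded that $\kappa$ must scale as $1/\Lambda$. This is still the description given in the review [5]. Beyond mean field there are lattice expansions [3] and numerical studies of small networks [6,7]. For the Bose-Hubbard model, the mean-field energy has been proved exact on regular graphs of diverging degree [8]. We know of no exact result for the equilibrium phase diagram of the JCH model on large heterogeneous networks.

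There is reason to doubt the mean-field line on such networks. The principal eigenvector is localized near the hubs, so an instability governed by $\Lambda$ need not be macroscopic. Goltsev *et al.* made this point for epidemic spreading [9].

In this work we keep the scaling $\kappa\propto1/\Lambda$ and determine exactly where macroscopic order appears. We find two transitions, neither of which lies on the mean-field line.

The first is a condensation of a finite fraction of the polaritons. It is an interacting counterpart of the hidden-spectrum condensation of free bosons on graphs [10,11], and it is possible because the Jaynes-Cummings nonlinearity saturates at large photon number.

The second takes place around individual hubs. It is related to Dicke superradiance [12] and to transitions in finite Jaynes-Cummings lattices [13]. It differs from the network superradiance of Ref. [14], which concerns interacting spins coupled to a common field.

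Section II collects the properties of one cavity. Section III states the two theorems and verifies their hypotheses for the network families of Ref. [4]. Section IV discusses the results and their limits. The proofs are in the Appendices.

## II. A single cavity, free and driven

One cavity has the Hamiltonian
$$h=\epsilon\,\sigma^+\sigma^-+\omega\,a^\dagger a+\beta(\sigma^+a+\sigma^-a^\dagger),\qquad\beta>0,$$
which conserves the polariton number $\hat n=a^\dagger a+\sigma^+\sigma^-$. Let $\Delta=\epsilon-\omega$. The vacuum, which we denote by $|0,-\rangle$, has energy $E_0=0$. For $n\ge1$ the dressed states $|n,\pm\rangle$ have energies $\omega n+\Delta/2\pm\sqrt{n\beta^2+\Delta^2/4}$, and we call the lower one $E_n$.

The addition energies $\mu_n=E_n-E_{n-1}$ increase strictly to $\omega$. We set $\mu_0=-\infty$ and
$$t_n=\omega-\mu_n .$$
At resonance $t_n=\beta(\sqrt n-\sqrt{n-1})$.

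For $\mu<\omega$ and temperature $T$, the grand potential and the mean polariton number are
$$g(\mu)=-T\ln\mathrm{Tr}\,e^{-(h-\mu\hat n)/T},\qquad\bar n(\mu)=-g'(\mu).$$
At $T=0$ we have $g(\mu)=\min_n(E_n-\mu n)$.

Now fix $\mu\in(\mu_n,\mu_{n+1})$ and write $\Omega=\omega-\mu$. The operator $h^\mu=h-\mu\hat n-(E_n-\mu n)$ is nonnegative, with unique ground state $|n,-\rangle$. The susceptibility used in Ref. [4] is
$$R_n=\langle n,-|(a+a^\dagger)(h^\mu)^{-1}(a+a^\dagger)|n,-\rangle .$$
We also need the response to a strong field. For $s\ge0$, let $e(s)$ be the lowest eigenvalue of $h^\mu-\sqrt s\,(a+a^\dagger)$.

**Lemma 1.** *The function $\chi(s)=-e'(s)$ is continuous and decreases strictly from $\chi(0)=R_n$ to $\chi(\infty)=1/\Omega$. In particular, $R_n>1/\Omega$.*

Appendix A derives this from the Lee–Yang theorem. It follows that, for $0\le\theta<\Omega^2$, the convex function
$$\Phi_\theta(s)=\Omega s+\theta\,e(s)$$
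has a unique minimizer $s_*(\theta)\ge0$, which is continuous in $\theta$:
$$s_*(\theta)=\begin{cases}0,&\theta\le\Omega/R_n,\\ \chi^{-1}(\Omega/\theta)>0,&\theta>\Omega/R_n.\end{cases}\tag{1}$$

## III. Jaynes-Cummings-Hubbard model on a network

We place $N$ cavities on a simple undirected network with adjacency matrix $\tau$, degrees $k_i$ and maximal degree $K$. The Hamiltonian is
$$H=\sum_ih_i-\kappa\sum_{i,j}\tau_{ij}a_i^\dagger a_j,\qquad t=\kappa\Lambda>0 .$$
It conserves $\hat P=\sum_i\hat n_i$. All limits are taken along a sequence of networks with $t$ fixed. We write $j\sim i$ when $\tau_{ij}=1$.

The operator $H-\mu\hat P$ is bounded below for $t<\Omega$ and unbounded below for $t>\Omega$ [2,4]. At fixed polariton number, every $t$ is allowed.

### A. Exact theory at fixed filling

The relevant parameter of the network is
$$\eta^2=\langle k^2\rangle/\Lambda^2\le1,\qquad\langle k^2\rangle=N^{-1}\textstyle\sum_ik_i^2 .$$
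Since $\Lambda^2\ge K$, we have $\eta\to0$ whenever $\langle k^2\rangle=o(K)$. Define the critical filling
$$\rho_c(t,T)=\bar n(\omega-t).\tag{2}$$
At $T=0$ we assume that $t$ differs from every $t_n$. Then $\rho_c$ is the number of indices $n\geq 1$ with $t_n>t$.

**Theorem 1.** *Suppose that $\eta\to0$. Consider the canonical state with $P$ polaritons at temperature $T\ge0$, with $P/N\to\rho>0$.*

*(i) The free energy per cavity converges to*
$$f=\max_{\mu\le\omega-t}\,[\mu\rho+g(\mu)].\tag{3}$$

*(ii) For any $\zeta\in(0,1)$, let $\mathcal N_\zeta$ count the photons in the eigenmodes of $\tau$ with eigenvalue at least $(1-\zeta)\Lambda$. Then*
$$\langle\mathcal N_\zeta\rangle/N\to\max(\rho-\rho_c,0).\tag{4}$$

*(iii) If $T=0$ and $n=\min(\rho,\rho_c)$ is an integer, the mean fraction of cavities in the state $|n,-\rangle$ tends to one.*

*Moreover, for $\mu\in(\mu_n,\mu_{n+1})$ and $t<\Omega$, the mean fraction of cavities outside $|n,-\rangle$ in a ground state of $H-\mu\hat P$ is $O(\eta)$.*

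The modes counted in Eq. (4) form a fraction $O(\eta^2)$ of all modes, because $\mathrm{Tr}\,\tau^2=N\langle k\rangle$. If $\Lambda$ is separated from the second eigenvalue by a fixed ratio, the condensate occupies the principal mode alone.

At $T=0$ and integer filling $n$, the system is a Mott insulator up to
$$\kappa\Lambda=t_n .$$
There the condensate fraction jumps from $0$ to $1/n$, and the bulk becomes a Mott insulator with $n-1$ polaritons per cavity. Further jumps occur at $t_{n-1},\dots,t_1$. At resonance and unit filling the exact transition is at $\kappa\Lambda=\beta$, while the mean-field lobe ends at $\kappa\Lambda\approx0.16\beta$.

At $T>0$ the condensate density is continuous. The phase boundary is $\rho=\rho_c$, where
$$\rho_c=\frac{\sum_{n\ge1}nZ_n}{1+\sum_{n\ge1}Z_n},\qquad Z_n=2e^{-(nt+\Delta/2)/T}\cosh\frac{\sqrt{n\beta^2+\Delta^2/4}}{T}.$$

### B. Exact theory at fixed chemical potential

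At fixed $\mu$, the bulk is a Mott insulator in the whole stable region $t<\Omega$. A sharp transition nevertheless occurs on the hubs.

We call a sequence of networks **star-like** if $K\to\infty$ and there is a sequence $\delta\to0$ such that every node $i$ satisfies
$$\sum_j\tau_{ij}k_j\le\delta K^{3/2},\qquad\sum_{l\ne i}(\tau^2)_{il}\,k_l\le\delta K(\sqrt K+k_i).\tag{5}$$
These conditions limit the number of short walks from each node. They allow loops, links between hubs and shared neighbours.

**Theorem 2.** *On star-like networks $\Lambda/\sqrt K\to1$. Fix $\mu\in(\mu_n,\mu_{n+1})$ and $t<\Omega$. In every ground state of $H-\mu\hat P$, uniformly in $i$,*
$$\kappa^2\langle a_i^\dagger a_i\rangle=s_*(\kappa^2k_i)+o(1),\tag{6}$$
$$\kappa^4\sum_{j,l\sim i}\langle a_j^\dagger a_l\rangle=\Omega^2s_*(\kappa^2k_i)+o(1).\tag{7}$$

The largest hub therefore holds $K[s_*(t^2)/t^2+o(1)]$ photons. The mean correlation between two of its neighbours tends to $\Omega^2s_*(t^2)/t^4$. By Eq. (1), both order parameters rise continuously from zero at
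$$\boxed{\ \kappa_c\Lambda=\sqrt{\frac{\omega-\mu}{R_n}}\ }\tag{8}$$
Above this line, a node becomes superradiant when its degree exceeds the fraction $(\kappa_c/\kappa)^2$ of $K$.

The line (8) is the geometric mean of the mean-field line $1/R_n$ and the instability line $\Omega$. By Lemma 1 it lies strictly between them. The neighbours of a hub feel a weak field and respond with $R_n$. A macroscopically occupied hub is saturated and responds with $1/\Omega$.

For example, at resonance and at the chemical potential of the tip of the first lobe, the three lines are at $\kappa\Lambda\approx0.16\beta$, $0.35\beta$ and $0.78\beta$.

### C. Regular networks

Regular networks have $\eta=1$ and violate Eq. (5), so neither theorem applies. The hypothesis of Theorem 1 cannot be weakened: Appendix B shows that Eq. (3) fails for some parameters whenever $\eta$ stays away from zero.

### D. Random graphs

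Consider an Erdős–Rényi graph of fixed mean degree $c>0$. All statements about random networks hold with probability tending to one. Here $K\simeq\ln N/\ln\ln N$ and $\langle k^2\rangle=O(1)$, so $\eta\to0$.

Explore the graph breadth first from a node $i$. The number of links meeting the ball of radius two is stochastically dominated by the first three generations of a branching process with $\mathrm{Bin}(N,c/N)$ offspring. That population has exponential moments bounded uniformly in $N$. A union bound then shows that the degrees in every such ball sum to $O(\ln N)$.

Also, no two nodes have three common neighbours, since the expected number of such configurations is at most $N^5(c/N)^6$. Both sums in Eq. (5) are thus $O(\ln N)=o(K^{3/2})$, and both theorems apply. The resulting relation $\Lambda\simeq\sqrt K$ is known [15].

### E. Random scale-free networks

We use the Chung–Lu model [16], in which $i$ and $j$ are linked independently with probability $w_iw_j/W$. The weights $w_i\ge1$ follow a power law with exponent $\gamma>2$, and $W=\sum_iw_i\asymp N$. As in Ref. [4], the maximal weight is $m\asymp\min(N^{1/2},N^{1/(\gamma-1)})$, with $m^2\le W$.

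We have $K\asymp m$ and
$$d=\textstyle\sum_iw_i^2/W=O(m^{\max(3-\gamma,0)}\ln m).$$
The expectation of $\langle k^2\rangle$ is $O(d)=o(m)$. Hence Theorem 1 applies for every $\gamma>2$.

To check Eq. (5) we use Bernstein's inequality. A sum $X$ of independent variables in $[0,M]$ satisfies $|X-\mathbb EX|\le\mathbb EX/2+CM\ln N$ with probability at least $1-N^{-3}$. Let $\lesssim$ hide powers of $\ln N$. Then, simultaneously for all nodes,
$$k_i\lesssim w_i\lesssim k_i+1,\qquad(\tau w)_i\lesssim md,\qquad w\cdot\tau w\lesssim d^2W .$$

Next condition on the links that do not meet $i$, and let $Y_j=\sum_{l\ne i}\tau_{jl}w_l\le(\tau w)_j$. The sum $\sum_{j\neq i}\tau_{ij}Y_j$ has independent terms of size $\lesssim md$. Its conditional mean is $(w_i/W)\sum_{j\ne i}w_jY_j\lesssim w_id^2$. Therefore
$$\sum_j\tau_{ij}k_j\lesssim md,\qquad\sum_{l\ne i}(\tau^2)_{il}k_l\lesssim(k_i+1)d^2+md .$$
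For $\gamma>5/2$, $d$ is smaller than $\sqrt m$ by a power of $m$. Thus Eq. (5) holds and Theorem 2 applies. The value $5/2$ is the known point at which $\Lambda$ becomes dominated by the largest hub [16].

### F. Apollonian networks

The Apollonian network [17] of generation $G$ has $N=(3^G+5)/2$ nodes. A node inserted at step $r$ has degree $3\cdot2^{G-r}$, and the three corners have degree $2^G+1$. So $K=3\cdot2^{G-1}$ and $\langle k^2\rangle=O((4/3)^G)=o(K)$.

Order the nodes by age, ordering the corners arbitrarily. The construction gives three facts.

1. Each node has at most three older neighbours, and these are mutually linked.
2. The neighbours that node $i$ acquires in any one later step have final degrees summing to at most $3k_i/2$.
3. Two linked nodes have $O(G)$ common younger neighbours, since a link borders at most two faces at each step.

By facts 1 and 2, $(\tau k)_i=O(GK)$.

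The second sum in Eq. (5) runs over paths $i\sim j\sim l$ with $l\neq i$. Paths with $l$ younger than $j$ contribute $O(G)(\tau k)_i$, by fact 2. If $i$ and $l$ are both older than $j$, they are linked, and fact 3 gives the same bound. The remaining paths contribute at most $9K$. The total is $O(G^2K)=o(K^{3/2})$, so both theorems apply.

In particular,
$$\Lambda\simeq\sqrt K\asymp N^{\ln2/(2\ln3)} .$$
The exponent is approximately $0.315$, so the value $0.23$ fitted in Ref. [4] is not the asymptotic one. For random Apollonian networks, $\Lambda\simeq\sqrt K$ was proved in Ref. [18].

### G. Small-world networks

Start from a ring with first- and second-neighbour links [19]. Independently, with fixed probability $p>0$, move the clockwise end of each link to a uniformly random node. Discard self-links and duplicates. Then $\langle k^2\rangle=O(1)$, and the standard balls-in-bins estimate gives $K\ge c\ln N/\ln\ln N$ for some $c>0$.

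Until half of the nodes have been explored, a breadth-first search is dominated by a branching process with $4+\mathrm{Bin}(2N,2/N)$ offspring. The degrees in every ball of radius two again sum to $O(\ln N)$.

If two nodes had eleven common neighbours, three of these would be joined to both by rewired links. The expected number of such configurations is at most $N^5(4/N)^6$. As for random graphs, Eq. (5) follows and both theorems apply.

## IV. Conclusions

We have obtained exact phase boundaries and order parameters for the JCH model on sparse networks with hubs. The scaling $\kappa\propto1/\Lambda$ proposed in Ref. [4] gives a well-defined limit. In that limit the mean-field line $\kappa\Lambda R_n=1$ marks no singularity of the free energy per cavity. At fixed filling, condensation occurs where $\rho$ exceeds the critical filling (2). At fixed chemical potential, the hubs of star-like networks become superradiant on the line (8).

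Theorem 2 resolves photon numbers on the scale $K$. Below the line (8) it does not exclude a smaller number of extra polaritons bound to a hub, or weak coherence between hubs. It also does not cover $T>0$ or scale-free networks with $\gamma\le5/2$, for which we have only Theorem 1. On random and small-world graphs $K$ grows very slowly with $N$, so scale-free and Apollonian arrays should approach the limit much sooner.

## Appendix A: The driven cavity

Write $F=\sqrt s$ and change the sign of $\sigma^\pm$. All off-diagonal elements of $h^\mu-F(a+a^\dagger)$ in the number basis are then nonpositive. The ground state is simple for $F>0$ by the Perron–Frobenius theorem, and for $F=0$ by the choice of $\mu$. Its energy is even and analytic in $F$. Hence $e(s)$ is analytic on $[0,\infty)$, and second-order perturbation theory gives $e'(0)=-R_n$.

We use the Lee–Yang theorem of Suzuki and Fisher [20] in the following form. Consider spins $1/2$ with Pauli matrices $X,Y,Z$ and Hamiltonian
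$$-\sum_{j<l}\big(J^x_{jl}X_jX_l+J^y_{jl}Y_jY_l+J^z_{jl}Z_jZ_l\big)-\sum_j(F_jX_j+b_jZ_j),$$
with real $b_j$ and real couplings satisfying $J^x_{jl}\ge|J^y_{jl}|,|J^z_{jl}|$. Then the partition function does not vanish when all $\mathrm{Re}\,F_j>0$.

Replace the photon mode by $M$ spins, through $a\to M^{-1/2}\sum_j\sigma_j^-$ and $a^\dagger a\to\sum_j\sigma^+_j\sigma_j^-$. The resulting Hamiltonian has the form above, with $J^x=J^y\ge0$ and $J^z=0$. The field on the atom can be set to zero by Hurwitz's theorem.

The partition function $\mathcal Z(F)$ is therefore even, entire, of order at most one, and has only imaginary zeros. Hadamard factorization, as in Ref. [21], gives
$$\mathcal Z(F)=\mathcal Z(0)\prod_j(1+s/y_j^2),\qquad y_j\in\mathbb R .$$
Thus $-T\ln\mathcal Z$ is convex in $s$. So is its $T\to0$ limit, the ground-state energy $e_M(s)$.

The spin system has a nonnegative, permutation-symmetric ground state. On symmetric states the matrix element $\sqrt q$ of $a$ is replaced by the smaller number $\sqrt{q[1-(q-1)/M]}$. This gives $e_M\ge e$. Trial vectors of finite support give $\limsup_Me_M\le e$. Hence $e$ is convex.

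Finally, the displacement $a\to a+F/\Omega$ turns the driven Hamiltonian, in the original signs, into $h^\mu+(\beta F/\Omega)(\sigma^++\sigma^-)-F^2/\Omega$. It follows that
$$e(s)=-s/\Omega-\beta\sqrt s/\Omega+O(1).$$
An analytic convex function that is not affine is strictly convex, and here its slope tends to $-1/\Omega$. This proves Lemma 1. ∎

## Appendix B: Exact solution at fixed filling

Let $\Pi$ project on the modes counted by $\mathcal N_\zeta$. We prove (i) for the more general hopping matrix $B=\kappa\tau+\lambda\Pi$, with $|\lambda|<\zeta t$. This matrix is bounded in norm and satisfies $B^2\le C\tau^2/\Lambda^2$. Its largest eigenvalue is $t_B=t+\lambda$, attained on a normalized principal eigenvector $v\ge0$ of $\tau$. Throughout, $C$ denotes constants independent of the network.

**Lower bound.** Fix an integer $m\geq1$ and split $a_i=b_i+c_i$, where $b_i=a_i\mathbf 1(\hat n_i\le m)$. For a unit vector $\Psi$, regard $b=(b_i\Psi)_i$ and $c=(c_i\Psi)_i$ as vectors on which $B$ acts through the index $i$. Since $\|b_i\|^2\le m$,
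$$|b|^2\le mN,\qquad|Bb|^2\le\frac{C}{\Lambda^2}\sum_i\Big\|\sum_{j\sim i}b_j\Psi\Big\|^2\le Cm\eta^2N .$$
Therefore
$$\sum_{i,j}B_{ij}\langle a_i^\dagger a_j\rangle\le t_B|c|^2+2|c||Bb|+|b||Bb|\le(t_B+\eta)|c|^2+Cm\eta N .$$

Choose $\mu<\omega-t_B$ and $t'\in(t_B,\omega-\mu)$. We have $c_i^\dagger c_i\le\hat n_i\mathbf 1(\hat n_i>m)$. For large networks this gives the operator inequality
$$H\ge\sum_i\big[h_i-t'\hat n_i\mathbf 1(\hat n_i>m)\big]-Cm\eta N.\tag{B1}$$

Let $g_m$ be the grand potential of the one-cavity operator in brackets. It is finite because $t'<\omega-\mu$, and $g_m(\mu)\to g(\mu)$ as $m\to\infty$ by dominated convergence. Bounding the canonical trace by the grand-canonical one shows that the free energy $\mathcal F$ obeys
$$\mathcal F\ge\mu P+Ng_m(\mu)-Cm\eta N .$$
Let $N\to\infty$, then $m\to\infty$, and optimize over $\mu$. We obtain $\liminf\mathcal F/N\ge f$, with $t_B$ in place of $t$.

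**Upper bound.** We first localize $v$. The set $S=\{i:v_i^2>1/(\eta N)\}$ has at most $\eta N$ nodes. Let $v'$ be the restriction of $v$ to the complement of $S$. Its entries are at most $(\eta N)^{-1/2}$, so $|\tau v'|\le\sqrt\eta\,\Lambda$. Then
$$|v'|^2=v'\cdot v=(\tau v')\cdot v/\Lambda\le\sqrt\eta .$$
Hence the normalized restriction $v_S$ of $v$ to $S$ satisfies $v_S\cdot Bv_S\to t_B$.

As a trial state, put $P-P'$ photons in the mode $v_S$, with the atoms of $S$ unexcited. Each photon costs $\omega-t_B+o(1)$. Put the other $P'$ polaritons in an equilibrium state of the *uncoupled* cavities outside $S$.

This state is invariant under a phase rotation of any single cavity outside $S$, so hopping to or from such a cavity has zero expectation. The diagonal of $B$ contributes at most $C\sum_i|B_{ii}|\le C\sqrt{N\,\mathrm{Tr}B^2}\le C\eta N$.

For $T>0$, choose $\mu\le\omega-t_B$ with $\bar n(\mu)<\rho$, and consider the grand-canonical product state outside $S$. By Chebyshev's inequality, some total number $P'=\bar n(\mu)N+o(N)$ has probability at least $1/(C\sqrt N)$. The canonical free energy at this $P'$ is then at most $\mu P'+Ng(\mu)+o(N)$. The Gibbs variational principle yields
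$$\limsup\mathcal F/N\le\mu\bar n(\mu)+g(\mu)+(\omega-t_B)\,[\rho-\bar n(\mu)].$$
As $\mu$ increases to the maximizer in Eq. (3), the right side tends to $f$.

For $T=0$, take $P'=\min(P,\rho_c(N-|S|))$ and spread these polaritons as evenly as possible in states $|n,-\rangle$. The energy per cavity tends to
$$\bar E(\min(\rho,\rho_c))+(\omega-t_B)\max(\rho-\rho_c,0),\tag{B2}$$
where $\bar E$ interpolates $E_n$ linearly. Since $E_n$ is convex, this equals $f$. This proves (i).

**Order parameters.** The function $\mathcal F(\lambda)$ is concave, and $-\langle\mathcal N_\zeta\rangle$ lies between its one-sided derivatives at $\lambda=0$. Its limit per cavity is differentiable there, with derivative $\partial f/\partial t=-\max(\rho-\rho_c,0)$. Derivatives of concave functions converge wherever the limit is differentiable. This gives (ii).

For (iii), add instead $\lambda|n,-\rangle\langle n,-|$ to each $h_i$. For small $|\lambda|$ the energies stay convex and $\rho_c$ is unchanged. The proof of (i) goes through, and Eq. (B2) shifts by exactly $\lambda$. The same concavity argument gives (iii).

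At fixed $\mu\in(\mu_n,\mu_{n+1})$, take $m$ large but fixed in Eq. (B1). The bracket minus $\mu\hat n_i$ then has $|n,-\rangle$ as its unique ground state, with a positive gap. Comparison with the trial state $\bigotimes_i|n,-\rangle$ bounds the mean number of cavities in other states by $C\eta N$. ∎

**Necessity of $\eta\to0$.** Take $T=0$, $t<t_1$ and $\mu=\mu_1$. The state $\varphi=(|0,-\rangle+|1,-\rangle)/\sqrt2$ is a zero-energy ground state of $h-\mu\hat n$. We choose the phases so that $\psi=\langle a\rangle_\varphi>0$.

Put each cavity in the state $\varphi$ displaced by $\alpha_i=\kappa\psi k_i/\Omega$. The on-site terms linear in $\alpha_i$ vanish, because $\langle[a,h-\mu\hat n]\rangle_\varphi=0$. Thus
$$\langle H-\mu\hat P\rangle\le\sum_i(\Omega\alpha_i^2-2\kappa\psi k_i\alpha_i)=-t^2\psi^2\eta^2N/\Omega .$$
Suppose that $\eta$ stays away from zero. The ground state of $H-\mu\hat P$ has $P/N$ bounded above, by stability, and bounded away from zero, because $H-\mu\hat P\ge-C\hat P$. Along a subsequence it has a limiting filling $\rho$ and an energy per cavity strictly below $\mu\rho$. Equation (3) would instead give $f\ge\mu\rho$.

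## Appendix C: Exact solution on the hubs

The observables in Theorem 2 conserve $\hat P$, so we may take a ground state $\Psi$ with definite polariton number. Let $\mathcal H\ge0$ be $H-\mu\hat P$ minus its lowest eigenvalue, and let $u_i=\|a_i\Psi\|$. We assume $\delta\le1$. Inequalities between vectors are meant componentwise.

**1. A bound on all amplitudes.** Commuting $a_i$ through $\mathcal H$ gives the standard pull-through identity
$$(\mathcal H+\Omega)\,a_i\Psi=\kappa\sum_{j\sim i}a_j\Psi-\beta\sigma_i^-\Psi .\tag{C1}$$
Since $\mathcal H\ge0$, it implies
$$\Omega u_i\le\beta+\kappa\sum_{j\sim i}u_j.\tag{C2}$$

Set $\hat\tau=\tau/\sqrt K$, $x=\hat\tau\mathbf 1=k/\sqrt K$ and $y=\hat\tau x$. The conditions (5) give
$$y\le\delta\sqrt K\,\mathbf 1,\qquad\hat\tau y\le(1+\delta)x+\delta\mathbf 1.\tag{C3}$$
For $c\ge\delta$, the positive vector $w=c\mathbf 1+x+y$ therefore satisfies $\hat\tau w\le(1+2c)w$. Taking $c=\delta$ shows that $\sqrt K\le\Lambda\le(1+2\delta)\sqrt K$.

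Now fix $c>0$ with $(1+2c)t<\Omega$. Because $\kappa\sqrt K\le t$, the Neumann series applied to Eq. (C2) gives
$$u\le\beta(\Omega-\kappa\tau)^{-1}\mathbf 1\le C(\mathbf 1+x+y)\le C\sqrt K\,\mathbf 1.\tag{C4}$$

**2. Isolating a star.** Fix a node $i$. For $j\sim i$, let $b_j=\kappa\sum_{l\sim j,\,l\ne i}u_l$. Then
$$\sum_{j\sim i}b_j=\kappa\sum_{l\ne i}(\tau^2)_{il}u_l .$$
Insert Eq. (C4) into the last sum. By Eq. (5), the term $\mathbf 1$ contributes at most $\delta K^{3/2}$ and the term $x$ at most $2\delta K^{3/2}$. By Eq. (C3), the term $y$ contributes at most
$$K(\hat\tau^2y)_i\le K[(1+\delta)y_i+\delta x_i]\le3\delta K^{3/2}.$$
Together with Eq. (C2) and $\kappa u_i\le C$, this gives
$$\sum_{j\sim i}b_j\le C\delta K,\qquad u_j\le C(1+b_j).\tag{C5}$$

Let $J=\{j\sim i:b_j\le1\}$, $A=J\cup\{i\}$ and $\theta=\kappa^2|J|\le t^2$. At most $C\delta K$ neighbours of $i$ lie outside $J$, so $|\theta-\kappa^2k_i|\le C\delta$. Define the star Hamiltonian
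$$H_A=\sum_{l\in A}h^\mu_l-\kappa\sum_{j\in J}(a_i^\dagger a_j+a_j^\dagger a_i).$$
Let $V$ be the hopping along all other links that meet $A$. Using $|\langle a_j^\dagger a_l\rangle|\le u_ju_l$ and Eq. (C5), we find
$$|\langle V\rangle|\le2\kappa u_i\sum_{j\sim i,\,j\notin J}u_j+2\sum_{j\in J}u_jb_j\le C\sum_{j\sim i}b_j\le C\delta K.\tag{C6}$$

**3. Upper bound on the energy of the star.** Keep the reduced state of $\Psi$ outside $A$, and replace the state on $A$ by a product state. Cavity $i$ receives a coherent state of amplitude $\sqrt{s_*}/\kappa$, with $s_*=s_*(\theta)$, and an unexcited atom. Each $j\in J$ receives the ground state of $h^\mu-\sqrt{s_*}(a+a^\dagger)$.

Links leaving $A$ have zero expectation in the new state, since $\langle a_l\rangle_\Psi=0$. Links inside $J$ contribute a nonpositive energy. The new state cannot have lower energy than $\Psi$, so Eq. (C6) gives
$$\langle H_A\rangle_\Psi\le\kappa^{-2}\min\Phi_\theta+C(\delta K+1).\tag{C7}$$

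**4. Lower bound on the energy of the star.** We use the coherent-state method of Hepp and Lieb [12] for the photon mode of cavity $i$. With $d\alpha=d^2\alpha/\pi$,
$$a_i=\int\alpha\,|\alpha\rangle\langle\alpha|\,d\alpha,\qquad a_i^\dagger a_i=\int(|\alpha|^2-1)\,|\alpha\rangle\langle\alpha|\,d\alpha .$$
At fixed $\alpha$, the cavities in $J$ are independent, and each has energy at least $e(\kappa^2|\alpha|^2)$. The atom of cavity $i$ has energy at least $-\beta|\alpha|-C$.

Let $\mathbb E$ denote the average over the probability measure $\|\langle\alpha|\Psi\rangle\|^2d\alpha$, and put $s=\kappa^2|\alpha|^2$. Then $\mathbb E|\alpha|^2=u_i^2+1\le CK$, and
$$\langle H_A\rangle_\Psi\ge\kappa^{-2}\,\mathbb E\,\Phi_\theta(s)-C\sqrt K .$$
Combining this with Eq. (C7) gives
$$\mathbb E\,[\Phi_\theta(s)-\min\Phi_\theta]\le C(\delta+K^{-1/2}).$$

The functions $\Phi_\theta$ are convex, with unique minimizers depending continuously on $\theta\in[0,t^2]$. By compactness, for each $\xi>0$ there is $c_\xi>0$ such that
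$$\Phi_\theta(s)-\min\Phi_\theta\ge c_\xi\,\big(|s-s_*(\theta)|-\xi\big)$$
for all $s\geq0$ and all such $\theta$. Hence $\mathbb E|s-s_*(\theta)|\to0$ uniformly in $i$. Since $\mathbb E\,s=\kappa^2(u_i^2+1)$ and $s_*$ is uniformly continuous on $[0,t^2]$, Eq. (6) follows.

**5. Coherence of the neighbours.** For a real vector $z$, let $a(z)=\sum_lz_la_l$. The double commutator with $\mathcal H$ is a number, which yields the sum rule
$$\langle a(z)^\dagger\mathcal Ha(z)\rangle+\langle a(z)\mathcal Ha(z)^\dagger\rangle=z\cdot(\Omega-\kappa\tau)z\le2\Omega|z|^2 .$$
Both terms on the left are nonnegative, so $\|\mathcal H^{1/2}a(z)\Psi\|\le C|z|$.

Choose $z$ so that $a(z)=\Omega a_i-\kappa\sum_{j\sim i}a_j$. Then $|z|^2\le2\Omega^2$. By Eq. (C1), the vector $\Xi=\mathcal Ha_i\Psi$ equals $-a(z)\Psi-\beta\sigma_i^-\Psi$. Therefore
$$\|\Xi\|^2\le\|\mathcal H^{1/2}a_i\Psi\|\,\|\mathcal H^{1/2}a(z)\Psi\|+\beta\|\Xi\|\le C+\beta\|\Xi\| .$$
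So $\Xi$ and $a(z)\Psi$ are bounded in norm, and
$$\kappa\Big\|\sum_{j\sim i}a_j\Psi\Big\|=\Omega u_i+O(1).$$
Multiplying by $\kappa$, squaring and using Eq. (6) gives Eq. (7).

The diagonal terms in Eq. (7) are negligible, since $\sum_{j\sim i}u_j^2\le CK^{3/2}$ by Eqs. (C4) and (C5). The order in Eq. (7) is therefore coherence between distinct cavities. ∎
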